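\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathbf{K}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\st}{\preccurlyeq}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ind}[1][]{\mathrel{\vcenter{\hbox{\oalign{\hfil$\vert$\hfil\cr\noalign{\kern-.7ex}$\smile$\cr}}}_{#1}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hyttinen and Paolini that the class $(\K^3,\st)$ of principal geometric lattices of rank $3$ satisfies all the axioms of an abstract elementary class except smoothness, has a monster model and an independence calculus, and is stable in every infinite cardinal. The proof keeps track of the first two points of each line and needs no theory of matroid extensions. It also shows that their non-well-founded variant $(\K^3_*,\st^*)$ is itself a stable abstract elementary class.
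\end{abstract}

\title[Geometric Lattices Beyond AECs]{Geometric Lattices Beyond Abstract Elementary Classes: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A geometric lattice of rank $3$ is a plane, that is, a system of points and lines. One way to produce planes is to start from a triangle and add points in a well-ordered sequence, putting each new point on at most one existing line. These steps are the principal ones among Crapo's one-point extensions \cite{crapo}. Let $\K^3$ be the class of planes so obtained, and write $A\st B$ if such a sequence leads from $A$ to $B$.

Hyttinen and Paolini \cite{HP} showed that this class has a good stability theory although it is not an abstract elementary class (AEC). Their theorem, which we prove again, is the following. The class $(\K^3,\st)$ satisfies every AEC axiom other than smoothness, and it has amalgamation, joint embedding and arbitrarily large models (Theorem~\ref{almost}). It has a monster model (Theorem~\ref{monster}). Smoothness fails (Theorem~\ref{nonsmooth}). Free amalgamation defines an independence calculus (Theorem~\ref{calculus}), and the class is stable in all infinite cardinals (Corollary~\ref{stable}).

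The main work in \cite[Section~5]{HP} is to show that the steps of a construction can be permuted. One starts from Crapo's theorem and the fact that two principal extensions commute, and then treats finite permutations, finite subconstructions, transfinite permutations and arbitrary subconstructions, in this order. We replace all of this by one observation. Call the first two points of a line the \emph{parents} of its later points. If a set is closed under parents and contains any two points of a line, then it contains the first two. It follows in a few lines that closed sets are strong and that any two of them are freely amalgamated (Lemma~\ref{closed}). Moreover closed sets, unlike strong ones, are preserved by arbitrary unions. So an ordinary back-and-forth argument applies to an explicit monster model, and there is no need to re-examine the general construction in the absence of smoothness. The argument is specific to rank $3$, the rank of the theorem, whereas the permutation lemmas of \cite{HP} hold in every finite rank.

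Several ingredients come from \cite{HP}: the use of closed subsets of a construction, the proof of coherence by restriction, the counterexample to smoothness, and the derivation of existence and uniqueness of independent extensions from the free amalgam. The choice of the earliest points of a line and the description of the amalgam by its lines occur in \cite[Section~6]{HP}, for non-well-founded constructions, where they are again combined with permutation lemmas. Closure under earlier neighbours is used for the hyper-free orderings of projective planes in \cite[Section~3]{HPfree}, which go back to Siebenmann \cite{sieb}, and for other open incidence structures in \cite{PQ}. A similar device underlies Evans's approach to Hrushovski constructions \cite{evans}. Our contribution is to reduce the theorem to Lemma~\ref{closed} and to give that lemma a direct proof.

If well-orders are replaced by suitable linear orders, one gets the class $(\K^3_*,\st^*)$ of \cite{HP}. Its coherence and smoothness are left open there, and a further class $(\K^3_+,\st^+)$ is introduced and shown to be a stable AEC. With one more lemma we show that the two classes coincide, and we recover this result too (Theorem~\ref{star}).

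\section{Geometric Lattices of Rank Three}

A \emph{linear space} is a set of points with a family of subsets of size at least two, the \emph{lines}, such that any two distinct points $p,q$ lie on exactly one line $pq$. A \emph{plane} is a linear space containing three non-collinear points, and a \emph{triangle} is a plane with just three points. Each subset $X$ of a linear space is a linear space under the induced collinearity. We identify its lines with the \emph{$X$-lines}, the lines having at least two points in $X$.

The geometric lattices of rank $3$ are exactly the lattices consisting of $0$, $1$ and the points and lines of a plane (the Birkhoff--Whitney correspondence, see \cite{aigner}). In this way planes are structures in the vocabulary $L=\{0,1,\vee,\wedge\}$. Isomorphisms correspond to bijections of points preserving collinearity in both directions. A plane $A\subseteq B$ is an $L$-substructure of $B$ if and only if no point of $B-A$ lies on two $A$-lines. Set operations will always refer to points, but a \emph{tuple from} a plane is a finite tuple of arbitrary lattice elements.

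An extension $X\cup\{p\}$ of a plane $X$ is \emph{principal} if there is a least element of the lattice of $X$ above $p$, that is, if $p$ lies on at most one $X$-line. The extension is determined by this line or by its absence. Every choice occurs: add $p$ to the chosen line, if any, and join it to each remaining point by a two-point line. The definitions of \cite{HP} therefore read as follows.

\begin{definition}
Let $A\subseteq B$ be linear spaces. A \emph{witness} for $B$ over $A$ is a linear order on $B-A$ such that each $p\in B-A$ lies on at most one $(A\cup\{q: q<p\})$-line. We write $A\st B$, and call $A$ \emph{strong} in $B$, if there is a well-ordered witness. The class $\K^3$ consists of the planes that have a strong triangle.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}[(i)]
\item If $A\subseteq B\subseteq C$ and $A\st C$, then $A\st B$.
\item The relation $\st$ is transitive, and each member of a continuous increasing $\st$-chain is strong in the union.
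\end{enumerate}
\end{lemma}

\begin{proof}
Restrict a witness for (i), and concatenate witnesses for (ii).
\end{proof}

\begin{definition}
Let $B,C$ be subsets of a linear space and $A=B\cap C$. We call $B$ and $C$ \emph{free} (over $A$) if every line which meets both $B-A$ and $C-A$ and has at least three points in $B\cup C$ is an $A$-line.
\end{definition}

\begin{lemma}\label{amalgam}
\begin{enumerate}[(i)]
\item If $A\st B,C$ and $B\cap C=A$, then there is exactly one linear space $B\oplus_A C$ on $B\cup C$ which extends $B$ and $C$ and in which they are free.
\item Let $B,C$ be free over $A$, and $A\subseteq Z\subseteq C$. Then every $(B\cup Z)$-line through a point of $C-Z$ is a $Z$-line. Consequently, $Z\st C$ implies $B\cup Z\st B\cup C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take the lines of $B$ and of $C$, and merge the two extensions of each line of $A$. Two points of $B$, or two points of $C$, lie on exactly one of the resulting lines. Points $b\in B-A$ and $c\in C-A$ can share only a merged line, and at most one, because $b$ lies on at most one $A$-line. If they share none, add the line $\{b,c\}$. For uniqueness, freeness says that a triple contained in neither $B$ nor $C$ is collinear just when it lies on an $A$-line, and incidence with $A$-lines is decided in $B$ and in $C$.

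(ii) Such a line meets $C-A$ and has at least three points in $B\cup C$. If it meets $B-A$, it is an $A$-line. Otherwise its points in $B\cup Z$ all belong to $Z$. Applying this to the sets $Z\cup\{q:q<p\}$, we see that a witness for $C$ over $Z$ is a witness for $B\cup C$ over $B\cup Z$.
\end{proof}

By (ii), $B\oplus_A C$ is the result of performing on $B$ the principal extensions that lead from $A$ to $C$. It is thus the free amalgam as defined in \cite[Section~5]{HP}.

\section{Almost Abstract Elementary Classes}

We recall the model-theoretic notions in the form used in \cite{HP}. For background see \cite{baldwin, shelah}.

\begin{definition}
Let $\K$ be a class of $L$-structures and $\st$ a partial order on $\K$ which refines the substructure relation, both invariant under isomorphism. Then $(\K,\st)$ is an \emph{almost AEC} if it satisfies:
\begin{enumerate}[(1)]
\item \emph{Unions.} The union of a continuous increasing $\st$-chain is in $\K$, and each member of the chain is strong in it.
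\item \emph{Coherence.} If $A,B\st C$ and $A$ is a substructure of $B$, then $A\st B$.
\item \emph{L\"owenheim--Skolem.} For some infinite cardinal $\mu$, every subset $S$ of a structure $B\in\K$ is contained in some $A\st B$ of size at most $|S|+\mu$.
\end{enumerate}
It is an \emph{AEC} if it also satisfies:
\begin{enumerate}[(1)]
\setcounter{enumi}{3}
\item \emph{Smoothness.} If all members of a continuous increasing $\st$-chain are strong in $B$, then so is its union.
\end{enumerate}
\end{definition}

A \emph{$\st$-embedding} is an embedding with strong image. AP and JEP denote amalgamation and joint embedding for such maps, and ALM the existence of models in all sizes $\geq\mu$. Given an uncountable cardinal $\kappa$, call a set \emph{small} if its size is less than $\kappa$. A \emph{monster model} is an $\M\in\K$ which is \emph{universal} (every small member of $\K$ has a $\st$-embedding into $\M$) and \emph{homogeneous} (every isomorphism between small strong submodels extends to an automorphism). If $B\st\M$ and $B\st E$ with $E$ small, there is then a $\st$-embedding $E\to\M$ fixing $B$ pointwise: embed $E$ and correct by an automorphism.

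Inside $\M$, a \emph{model} means a small $A\st\M$ with $A\in\K$. The \emph{types} over $A$ are the orbits of the pointwise stabilizer $\Aut(\M/A)$ on tuples, and $a\equiv_A a'$ means that $a,a'$ have the same type. The class is \emph{stable in $\lambda$} if, taking $\kappa>\lambda$, there are at most $\lambda$ types over each model of size $\lambda$.

\begin{definition}\label{defcalc}
An \emph{independence calculus} for an almost AEC with AP, JEP and ALM is a relation $a\ind[A]B$, between tuples $a$ and models $A\st B$, with the following properties. In (d) and (g), $\delta$ is a limit ordinal and $(A_i)_{i\leq\delta}$ is a continuous increasing $\st$-chain of models.
\begin{enumerate}[(a)]
\item \emph{Invariance.} The relation is preserved by $\Aut(\M)$.
\item \emph{Symmetry.} If $a\ind[A]B$ and $b$ is from $B$, then $b\ind[A]C$ for some model $C\succcurlyeq A$ containing $a$.
\item \emph{Monotonicity.} If $a\ind[A]B$ and $A\st A'\st B'\st B$, then $a\ind[A']B'$.
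\item \emph{Local character.} For each $a$ there is $\alpha<\delta$ with $a\ind[A_\alpha]A_\delta$.
\item \emph{Existence.} For all $a$ and $A\st B$ there is $a'\equiv_A a$ with $a'\ind[A]B$.
\item \emph{Uniqueness.} If $a\ind[A]B$, $a'\ind[A]B$ and $a\equiv_A a'$, then $a\equiv_B a'$.
\item \emph{Continuity.} If for each $i<\delta$ there is $a_i\equiv_{A_i}a$ with $a_i\ind[A_0]A_i$, then $a\ind[A_0]A_\delta$.
\end{enumerate}
\end{definition}

\section{Principal Planes}

A \emph{construction} of a plane $D$ is a well-ordered witness for $D$ over $\emptyset$. Every $D\in\K^3$ has a construction that starts with a triangle. If $A\st D$, then any construction of $A$ is an initial segment of a construction of $D$.

\begin{definition}
Fix a construction of $D$. The first two points of a line form its \emph{base}, and its other points are \emph{placed on} it. By the definition of a witness, a point is placed on at most one line. The base points of that line are its \emph{parents}. A point placed on no line is \emph{generic} and has no parents. A set is \emph{closed} if it contains the parents of each of its points.
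\end{definition}

Initial segments are closed, and so are arbitrary unions and intersections of closed sets. By induction along the construction, the closure of a point is finite. Hence the closure of a finite set is finite, and the closure of an infinite set has the same size as the set.

\begin{lemma}\label{closed}
Let $X,Y\subseteq D$ be closed.
\begin{enumerate}[(i)]
\item The base of every $X$-line is contained in $X$. In particular, a point outside $X$ which lies on an $X$-line is placed on that line.
\item The induced order on $D-X$ witnesses $X\st D$.
\item $X$ and $Y$ are free.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take two points of $X$ on the line. Either they form its base, or one of them is placed on the line and has the base points as parents.

(ii) For $p\notin X$, apply (i) to the closed set $X\cup\{q:q<p\}$.

(iii) Let $\ell$ meet $X-Y$ and $Y-X$ and have three points in $X\cup Y$. Two of these lie in the same set, say in $X$. By (i), the base of $\ell$ is in $X$, and a point of $\ell\cap(Y-X)$ is placed on $\ell$. So the base is in $Y$ too, and $\ell$ is an $(X\cap Y)$-line.
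\end{proof}

\begin{theorem}\label{almost}
The class $(\K^3,\st)$ is an almost AEC with $\mu=\omega$, and it has AP, JEP and ALM.
\end{theorem}

\begin{proof}
If $A\st B$, no point of $B-A$ is on two $A$-lines, so $A$ is an $L$-substructure. Lemma~\ref{basic} gives transitivity, unions and coherence. Given a set $S$ of lattice elements of $B\in\K^3$, fix a construction of $B$ starting with a triangle $T$. Take $T$, the points in $S$ and two points on each line in $S$, and let $A$ be the closure of this set. Then $|A|\leq|S|+\omega$, and $T\st A\st B$ by Lemmas~\ref{basic}(i) and~\ref{closed}(ii).

Lemma~\ref{amalgam}(ii) with $Z=A$ gives $B\st B\oplus_AC$, and symmetrically $C\st B\oplus_AC$. This proves AP, and amalgamation over a triangle gives JEP. Adding generic points to a triangle gives ALM.
\end{proof}

\begin{theorem}\label{monster}
For every uncountable $\kappa$, the class $(\K^3,\st)$ has a monster model of size $\kappa$.
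\end{theorem}

\begin{proof}
Let $M_0$ be a triangle. Obtain $M_{n+1}$ from $M_n$ by a sequence of principal extensions that adds $\kappa$ generic points, and $\kappa$ points on each $M_n$-line. Then $\M=\bigcup_{n<\omega}M_n$ is in $\K^3$ and has size $\kappa$, each of its lines has $\kappa$ points, and it has a construction with $\kappa$ generic points. Call any such construction of $\M$ \emph{rich}.

\begin{claim}
Fix a construction of a plane $D$ and a rich construction of $\M$. Let $f:X\to Y$ be an isomorphism between small closed subsets of $D$ and $\M$, and let $p\in D$. Then $f$ extends, by finitely many points, to such an isomorphism defined at $p$.
\end{claim}

Treating the points of the closure of $p$ in increasing order, we may assume that $p\notin X$ and that $X\cup\{p\}$ is closed. If $p$ is generic, choose a generic $q\in\M-Y$. By Lemma~\ref{closed}(i), $p$ is on no $X$-line and $q$ is on no $Y$-line. If $p$ has parents $u,v$, choose $q\notin Y$ on the line $\ell=f(u)f(v)$. By the same lemma, $uv$ is the only $X$-line through $p$, the line $\ell$ is the only $Y$-line through $q$, and the parents of $q$ lie in $Y$. In both cases $Y\cup\{q\}$ is closed and $f\cup\{(p,q)\}$ is an isomorphism. This proves the claim.

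Since unions of closed sets are closed, the claim can be iterated transfinitely. Starting from the empty map, we embed any small $D\in\K^3$ onto a closed, hence strong, subset of $\M$. So $\M$ is universal.

Next, every model $A\st\M$ is an initial segment of a rich construction. Indeed, let $X$ be the closure of $A$ in some rich construction $<$. Then $X$ is small, and $A\st X$ by Lemma~\ref{basic}(i). Extend a construction of $A$ to one of $X$, and continue with $<$ on $\M-X$, as Lemma~\ref{closed}(ii) allows. A $<$-generic point $p\notin X$ lies on no $(X\cup\{q:q<p\})$-line by Lemma~\ref{closed}(i), so it remains generic.

An isomorphism $f:A\to A'$ between models is therefore an isomorphism between closed sets of two rich constructions. Apply the claim back and forth along an enumeration of $\M$ of length $\kappa$. At stage $\alpha$ the map has size at most $|A|+|\alpha|+\omega<\kappa$, so the process continues and yields an automorphism extending $f$.
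\end{proof}

The configuration in the next proof is the one found in \cite{HP}.

\begin{theorem}\label{nonsmooth}
The class $(\K^3,\st)$ is not smooth, and so it is not an AEC.
\end{theorem}

\begin{proof}
Let $D$ consist of a triangle $T$ and further points $x_n,y_n,z_n,b_n,c_n$ for $n<\omega$. Its lines with more than two points are
\[
\{x_n,y_n,x_{n+1}\},\qquad \{y_n,z_n,b_n\},\qquad \{z_n,x_{n+1},c_n\}\qquad(n<\omega).
\]
Two of these share at most one point, so $D$ is a plane. List $T$, then $x_0$, and then the blocks $(y_n,z_n,x_{n+1},b_n,c_n)$ in turn. The three lines of index $n$ end in $x_{n+1},b_n,c_n$, so this is a construction.

Let $D_n$ be the initial segment preceding $y_n$, and let $A_n=T\cup\{b_i,c_i:i<n\}$. The order
\[
x_n<z_{n-1}<y_{n-1}<x_{n-1}<\dots<z_0<y_0<x_0
\]
witnesses $A_n\st D_n$, since the lines of index $i<n$ now end in $x_i,y_i,z_i$. Hence $A_n\st D$, and $(A_n)_{n<\omega}$ is a $\st$-chain in $\K^3$ by Lemma~\ref{basic}(i).

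Consider any witness for $D$ over $\bigcup_nA_n$. Each of $y_n,z_n,x_{n+1}$ lies on two lines of index $n$, so none of them can be the last of $x_n,y_n,z_n,x_{n+1}$. Thus $x_0>x_1>x_2>\cdots$, and the witness is not a well-order.
\end{proof}

For the rest of this section $\M$ is any monster model of $(\K^3,\st)$. By Lemma~\ref{basic}(i), the relations $\subseteq$ and $\st$ agree on models, and every small strong subset of $\M$ containing a model is a model.

\begin{definition}
For models $A,B,C$, write $C\perp_AB$ if $B\cap C=A$, the sets $B$ and $C$ are free, and $B\cup C\st\M$. Write $a\ind[A]B$ if $a$ is a tuple from some model $C$ with $C\perp_AB$.
\end{definition}

Thus $C\perp_AB$ says that $B\cup C=B\oplus_AC\st\M$, and $\ind$ is the relation defined in \cite{HP}. Note that $\perp$ is symmetric by definition.

\begin{lemma}\label{perp}
Let $A,B,B',C$ be models.
\begin{enumerate}[(i)]
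\item If $C\perp_AB$ and $A\subseteq B'\subseteq B$, then $C\perp_AB'$ and $(B'\cup C)\perp_{B'}B$.
\item If $A\subseteq B,C$, then $g(C)\perp_AB$ for some $g\in\Aut(\M/A)$.
\item If $g\in\Aut(\M/A)$, $C\perp_AB$ and $g(C)\perp_AB$, then $a\equiv_Bg(a)$ for every $a$ from $C$.
\item Every tuple $a$ lies in a finite model $F$ such that $F\perp_{B\cap F}B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $B'\cup C\st B\cup C\st\M$ by Lemma~\ref{amalgam}(ii). Both freeness conditions follow directly from the one for $B$ and $C$.

(ii) Form the free amalgam of $B$ with a copy of $C$ over $A$, and $\st$-embed it into $\M$ over $B$. By homogeneity the resulting $\st$-embedding of $C$ extends to an automorphism.

(iii) By the uniqueness in Lemma~\ref{amalgam}(i), $\mathrm{id}_B\cup(g\restriction C)$ is an isomorphism between the models $B\cup C$ and $B\cup g(C)$. Extend it to an automorphism.

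(iv) Take a construction of $\M$ that starts with a triangle $T$ and has $B$ as an initial segment. Let $F\supseteq T$ be a finite closed set whose lattice contains $a$. The sets $B$, $F$, $B\cap F$ and $B\cup F$ are closed and contain $T$. By Lemma~\ref{closed} they are models, and $B$ and $F$ are free.
\end{proof}

\begin{theorem}\label{calculus}
The relation $\ind$ is an independence calculus for $(\K^3,\st)$.
\end{theorem}

\begin{proof}
Items (a) and (b) of Definition~\ref{defcalc} hold because $\perp$ is invariant and symmetric. For (c), Lemma~\ref{perp}(i) leads from $C\perp_AB$ to $C\perp_AB'$ and then to $(A'\cup C)\perp_{A'}B'$. For (d), Lemma~\ref{perp}(iv) gives $a\ind[A]A_\delta$ with $A$ finite. Choose $A_\alpha\supseteq A$ and use (c). For (e), apply Lemma~\ref{perp}(ii) to a model containing $A$ and $a$.

For (f), let $a,a'$ be from $C,C'$, where $C\perp_AB$ and $C'\perp_AB$, and let $f\in\Aut(\M/A)$ send $a'$ to $a$. Choose a model $E\supseteq C\cup f(C')$ and $g\in\Aut(\M/A)$ with $g(E)\perp_AB$. By Lemma~\ref{perp}(i) and symmetry, $g(C)\perp_AB$ and $gf(C')\perp_AB$. So Lemma~\ref{perp}(iii) gives
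\[
a\equiv_Bg(a)=gf(a')\equiv_Ba'.
\]

For (g), take $\alpha$ as in (d). The hypothesis and (a) give $a\ind[A_0]A_\alpha$. By (e) there is $a'\equiv_{A_0}a$ with $a'\ind[A_0]A_\delta$, and by (c) we have $a'\ind[A_0]A_\alpha$ and $a'\ind[A_\alpha]A_\delta$. Two uses of (f) give first $a'\equiv_{A_\alpha}a$ and then $a'\equiv_{A_\delta}a$. Hence $a\ind[A_0]A_\delta$ by (a).
\end{proof}

\begin{corollary}\label{stable}
The class $(\K^3,\st)$ is stable in every infinite $\lambda$.
\end{corollary}

\begin{proof}
Let $B$ be a model of size $\lambda$. Given $a$, take $F$ as in Lemma~\ref{perp}(iv) and put $A=B\cap F$. By Lemma~\ref{amalgam}(i) and homogeneity, the type of $a$ over $B$ is determined by $A$ and the isomorphism type of $(F,a)$ over $A$. There are $\lambda$ finite subsets $A$ of $B$, and countably many such isomorphism types over each.
\end{proof}

\section{Dropping Well-Foundedness}

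Given a witness for $B$ over $A$, regard $A$ as preceding $B-A$. Call the witness \emph{based} if every line which is not an $A$-line has a first and a second point. In these terms, the remaining classes of \cite{HP} that we consider are defined as follows.

\begin{definition}
\begin{enumerate}[(i)]
\item $A\st^*B$ means that $B$ has a based witness over $A$, and $\K^3_*$ consists of the planes $B$ with $T\st^*B$ for some triangle $T$.
\item $A\st^+B$ means that $A$ is an $L$-substructure of $B$ and $A,B\st^*C$ for some $C\in\K^3_*$. The class $\K^3_+$ consists of the planes $B$ with $T\st^+B$ for some triangle $T$.
\end{enumerate}
\end{definition}

The restriction of a based witness need not be based, and this is the obstacle to proving coherence. However, a witness can always be repaired.

\begin{lemma}\label{based}
If $B$ has a witness over $A$, then $A\st^*B$.
\end{lemma}

\begin{proof}
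Say that $p\in B-A$ is placed on a line $\ell\ni p$ if at least two points of $\ell$ precede $p$. For $A$-lines this does not depend on the order. Let $\ell$ be any other line. The points of $\ell$ not placed on it form an initial segment of $\ell$ of size at most two. Complete this segment to a two-element set $\beta(\ell)$ by choosing points placed on $\ell$. Let $S$ be the set of all points so chosen, for all $\ell$. Move $S$ to the front of $B-A$, keeping the order within $S$ and within its complement.

A point $p\in\ell-\beta(\ell)$ was placed on $\ell$, hence on no other line, so $p\notin A\cup S$. Each point of $\beta(\ell)$ either is in $S$ or already preceded $p$, so it precedes $p$ in the new order. Thus $\beta(\ell)$ now consists of the first two points of $\ell$, and every point now placed on $\ell$ was placed on it before. The new order is therefore a based witness.
\end{proof}

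\begin{theorem}\label{star}
We have $(\K^3_*,\st^*)=(\K^3_+,\st^+)$. This class is an AEC with AP, JEP and ALM, and it is stable in every infinite $\lambda$ with $\lambda^\omega=\lambda$.
\end{theorem}

\begin{proof}
By Lemma~\ref{based}, $A\st^*B$ just means that $B$ has a witness over $A$. So Lemmas~\ref{basic} and~\ref{amalgam} hold for $\st^*$ with the same proofs. In particular $A\st^+B$ implies $A\st^*B$. For $B\in\K^3_*$ the converse holds with $C=B$. Hence the two classes are equal.

The proof of Lemma~\ref{closed} uses only that each line has a base. It therefore holds for $\st^*$ if constructions are replaced by based witnesses over $\emptyset$. As a point has at most two parents, its closure is now countable. The proof of Theorem~\ref{almost} then shows that $(\K^3_*,\st^*)$ is an almost AEC with AP, JEP and ALM.

For smoothness we take a limit of orders, as in \cite[Section~3]{HPfree}. Let $A$ be the union of an increasing chain $(A_i)_{i<\delta}$ with all $A_i\st^*B$. Let $<_i$ be a linear order on $B$ that begins with $A_i$ and continues with a witness over $A_i$. Fix an ultrafilter $U$ on $\delta$ containing the nonempty final segments, and put $p<q$ if $\{i:p<_iq\}\in U$. This is a linear order on $B$ with initial segment $A$. If some $p\notin A$ had two $<$-predecessors on each of two lines through it, these four inequalities would hold in a single $<_i$, which is impossible since $p\notin A_i$. So $B$ has a witness over $A$.

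Being an AEC with AP, JEP and ALM, the class has monster models \cite[Chapter~8]{baldwin}. A concatenation of based witnesses is based, so the proof of Lemma~\ref{perp}(iv) applies, with $F$ countable. The count in Corollary~\ref{stable} then gives at most $\lambda^\omega\cdot2^\omega=\lambda$ types over a model of size $\lambda$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{aigner} M. Aigner, \emph{Combinatorial Theory}, Springer, 1979.

\bibitem{baldwin} J. T. Baldwin, \emph{Categoricity}, University Lecture Series 50, Amer. Math. Soc., 2009.

\bibitem{crapo} H. H. Crapo, \emph{Single-element extensions of matroids}, J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 55--65.

\bibitem{evans} D. M. Evans, \emph{Trivial stable structures with non-trivial reducts}, J. London Math. Soc. (2) \textbf{72} (2005), 351--363.

\bibitem{HP} T. Hyttinen and G. Paolini, \emph{Beyond abstract elementary classes: on the model theory of geometric lattices}, Ann. Pure Appl. Logic \textbf{169} (2018). Section numbers refer to arXiv:1512.01457.

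\bibitem{HPfree} T. Hyttinen and G. Paolini, \emph{First-order model theory of free projective planes}, arXiv:1811.03351.

\bibitem{PQ} G. Paolini and D. E. Quadrellaro, \emph{On the model theory of open incidence structures: the rank 2 case}, arXiv:2411.10792.

\bibitem{shelah} S. Shelah, \emph{Classification Theory for Abstract Elementary Classes}, College Publications, 2009.

\bibitem{sieb} L. C. Siebenmann, \emph{A characterization of free projective planes}, Pacific J. Math. \textbf{15} (1965), 293--298.

\end{thebibliography}

\end{document}
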